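\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hyp}[theo]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}

\title[Weak error for trajectories by reflection]{Weak error estimates for trajectories of SPDEs by reflection of the high modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider semilinear parabolic stochastic equations with additive noise whose covariance commutes with the linear part. Br\'ehier, Hairer and Stuart showed that the spectral Galerkin method for these equations converges, in the space of trajectories, with a weak order equal to twice the strong order.

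We give a short, self-contained proof of their theorem under the same assumptions. Reversing the sign of the noise in the discarded modes produces a second solution with the same law as the first. A contraction estimate shows that the mean of the two solutions agrees with the Galerkin approximation to second order, path by path, and the weak error bound follows. The argument requires neither derivatives of the It\^o map, nor a priori bounds on the approximations, nor the factorization method.
\end{abstract}

\maketitle

\section{Introduction}

Numerical approximations of stochastic partial differential equations (SPDEs) often converge twice as fast in law as in mean square; see the monographs \cite{Kruse,LPS} for background. The purpose of this note is to derive this doubling from a symmetry of the noise, for spectral approximations and for observables which depend on the whole trajectory.

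We work in a Hilbert space $H$, in the framework of \cite{DPZ}, with the equation
\begin{equation}\label{eq:SPDE}
du(t)=Au(t)\,dt+F(u(t))\,dt+dW^Q(t),\qquad u(0)=u_0 .
\end{equation}
Its spectral Galerkin approximation is the solution of
\begin{equation}\label{eq:Galerkin}
du_N(t)=Au_N(t)\,dt+P_NF(u_N(t))\,dt+P_N\,dW^Q(t),\qquad u_N(0)=P_Nu_0,
\end{equation}
where $P_N$ projects onto the first $N$ eigenvectors of $A$. The strong error is the expected distance between the trajectories $u$ and $u_N$, uniformly on $[0,T]$. The weak error is $\E\Phi(u)-\E\Phi(u_N)$, where $\Phi$ is a function of class $\CC^2$ on the space of trajectories.

When $\Phi$ depends only on the value at time $T$, three methods are well established. They rest on the Kolmogorov equation \cite{Debussche}, on the mild It\^o formula \cite{CJK}, and on duality in Malliavin spaces \cite{AKrL}. The third also covers smooth functions of time integrals of the path \cite{AKoL}. For finite-dimensional equations, general path functionals are treated in \cite{KL} by functional It\^o calculus.

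For \eqref{eq:SPDE} and general $\Phi$, the result is due to Br\'ehier, Hairer and Stuart \cite[Theorem~4.6]{BHS}, and we know of no other proof at this level of generality. They write $u=\Theta(Z)$, where $Z$ is the stochastic convolution and $\Theta$ is the It\^o map, and they use that $\Theta$ is of class $\CC^2$ with bounded derivatives. They then represent $u_N$ as $\Theta(P_NZ+R_N)$ and control the remainder $R_N$ by a moment bound on $u_N$ which is uniform in $N$. In the Taylor expansion of $\Phi\circ\Theta$ at $P_NZ$, the linear term has mean zero by independence. The quadratic term is estimated by the factorization method and Fernique's theorem.

\medskip

Our argument is the following. Let $\tilde u$ solve \eqref{eq:SPDE} after the sign of the noise has been reversed in every mode $k>N$. Then $\tilde u$ has the law of $u$, so the weak error equals
\[
\E\Bigl[\frac{\Phi(u)+\Phi(\tilde u)}2-\Phi(u_N)\Bigr].
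\]
The expression in brackets is already of second order before the expectation is taken. Indeed, the discarded noise is absent from the equation for the mean $m=(u+\tilde u)/2$. Moreover, the mean of $F(u)$ and $F(\tilde u)$ differs from $F(m)$ by a term quadratic in $u-\tilde u$, and the same is true of $\Phi$. The contraction estimate which gives well-posedness therefore also gives the weak error bound, Theorem~\ref{theo:weak}. Apart from scalar integration by parts, the only fact needed from stochastic analysis is the H\"older continuity of a real Brownian motion, with moments.

The theorem and its setting belong to \cite{BHS}, as does the idea of working pathwise from the stochastic convolution. Sign reversal is the classical device of antithetic variates \cite{HM}. The plan of estimating first the difference of an antithetic pair, and then the distance from its mean to a coarse approximation, is taken from Giles and Szpruch \cite{GS}, together with Lemma~\ref{lem:mid}. They exchange Brownian increments in order to reduce the variance of multilevel estimators, and \cite{HS} extends their construction to SPDEs. What we add is the observation that, applied to the spatial modes, this plan proves the theorem of \cite{BHS}. We do not revisit the companion results of \cite{BHS} on wave equations and non-commuting noise.

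\medskip

Section~\ref{sect:ass} lists the assumptions. Section~\ref{sect:wp} establishes well-posedness and bounds the high modes of the solution. The error estimates are stated, proved and discussed in Section~\ref{sect:Galerkin}.

\section{Notations and Assumptions}\label{sect:ass}

The assumptions are those of \cite{BHS} and are in force throughout.

\subsection{The function space and the linear operator}

Let $H$ be a real, separable, infinite-dimensional Hilbert space.

\begin{hyp}\label{ass:A}
The operator $A$ is self-adjoint, and $Ae_k=-\lambda_ke_k$ for an orthonormal basis $(e_k)_{k\ge1}$ of $H$, where $0<\lambda_1\le\lambda_2\le\cdots$ and $\lambda_k\to\infty$.
\end{hyp}

For $\sigma\in\R$, let $\HH^\sigma$ be the completion of the span of the $e_k$ for the norm given by $|x|_\sigma^2=\sum_k\lambda_k^\sigma\langle x,e_k\rangle^2$. Let $P_N$ be the projection onto the span of $e_1,\dots,e_N$, with $P_0=0$, and let $P_N^\perp=I-P_N$. The operators $P_N$, $P_N^\perp$ and $e^{tA}$ commute, and have norm at most $1$ on each $\HH^\sigma$.

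\subsection{The nonlinearity}

\begin{hyp}\label{ass:F}
There is $s_F\in[0,1)$ such that $F:\HH^{s_F}\to\HH^{-s_F}$ is of class $\CC^2$, and its first two Fr\'echet derivatives are bounded.
\end{hyp}

\subsection{The noise term}

\begin{hyp}\label{ass:Q}
We have $Qe_k=q_ke_k$, where $(q_k)$ is bounded and nonnegative and $\sum_kq_k/\lambda_k<\infty$. The noise is $W^Q=\sum_k\sqrt{q_k}\,\beta_ke_k$, where the $\beta_k$ are independent standard real Brownian motions.
\end{hyp}

\begin{defi}
Let $s_Q=\sup\{\sigma\in[0,1]:\sum_kq_k\lambda_k^{\sigma-1}<\infty\}$. A parameter $s$ is \emph{admissible} if $s_F\le s<s_Q$.
\end{defi}

We fix $T>0$, an admissible $s$, a number $\epsilon\in(0,s_Q-s)$, and $u_0\in\HH^{s_0}$ with $s_0\ge s$. We set
\[
\kappa=1-\frac{s+s_F}2\in(0,1].
\]
Viewing $F$ as a map from $\HH^s$ to $\HH^{-s_F}$, we let $L\ge1$ be a common bound for $|F(0)|_{-s_F}$ and for its first two derivatives. The letter $C$ denotes constants depending only on $A,F,Q,T,s$ and $\epsilon$.

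\section{Well-posedness and the high modes}\label{sect:wp}

Let $\CC_{\sigma,T}=\CC([0,T],\HH^\sigma)$, with the supremum norm $\|\cdot\|_{\infty,\sigma,T}$. Following Bielecki \cite{Bielecki}, we use the equivalent norm
\[
\|x\|_\sigma=\sup_{0\le t\le T}e^{-\gamma t}|x(t)|_\sigma,\qquad \gamma=\bigl(2L\,\Gamma(\kappa)\bigr)^{1/\kappa},
\]
where $\Gamma$ is Euler's function. We abbreviate $\|\cdot\|_s$ to $\|\cdot\|$.

\subsection{The deterministic convolution}

Set $Kf(t)=\int_0^te^{rA}f(t-r)\,dr$. The next bound serves two purposes: it gives a contraction when $N=0$, and a rate when $N$ is large.

\begin{lemme}\label{lem:K}
If $f\in\CC_{-s_F,T}$, then $Kf\in\CC_{s,T}$, and for all $N\ge0$
\begin{equation}\label{eq:K}
\|P_N^\perp Kf\|\le\Gamma(\kappa)\,(\gamma+\lambda_{N+1}/2)^{-\kappa}\,\|f\|_{-s_F}.
\end{equation}
In particular, $\|Kf\|\le\frac1{2L}\|f\|_{-s_F}$.
\end{lemme}

\begin{proof}
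Since $y^{1-\kappa}\le\max(1,y)\le e^{y/2}$ for $y>0$, we have $\lambda^{1-\kappa}e^{-\lambda r}\le r^{\kappa-1}e^{-\lambda r/2}$ for $\lambda,r>0$. Hence $P_N^\perp e^{rA}:\HH^{-s_F}\to\HH^s$ has norm at most $r^{\kappa-1}e^{-\lambda_{N+1}r/2}$, and
\[
e^{-\gamma t}|P_N^\perp Kf(t)|_s\le\|f\|_{-s_F}\int_0^\infty r^{\kappa-1}e^{-(\gamma+\lambda_{N+1}/2)r}\,dr .
\]
This is \eqref{eq:K}. It also shows that $Kf$ is the uniform limit of the continuous paths $P_NKf$.
\end{proof}

\subsection{The It\^o map}

We write $Su_0$ for the path $t\mapsto e^{tA}u_0$, and $F(x)$ for the path $t\mapsto F(x(t))$. By Lemma~\ref{lem:K},
\begin{equation}\label{eq:contr}
\|K(F(x)-F(y))\|\le\tfrac12\|x-y\|,\qquad x,y\in\CC_{s,T}.
\end{equation}

\begin{propo}\label{prop:Theta}
For each $w\in\CC_{s,T}$, the equation $x=Su_0+KF(x)+w$ has a unique solution $x=\Theta(w)\in\CC_{s,T}$. For all $w,w'\in\CC_{s,T}$ and $N\ge1$,
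\begin{align}
\|\Theta(w)-\Theta(w')\|&\le2\|w-w'\|,\label{eq:Lip}\\
\|P_N^\perp(\Theta(w)-w)\|&\le\lambda_{N+1}^{-(s_0-s)/2}|u_0|_{s_0}+C\lambda_{N+1}^{-\kappa}\bigl(1+|u_0|_s+\|w\|\bigr).\label{eq:tail}
\end{align}
\end{propo}

\begin{proof}
Existence, uniqueness and \eqref{eq:Lip} follow from \eqref{eq:contr} and the contraction principle. Let $x=\Theta(w)$. Since $\|F(x)\|_{-s_F}\le L(1+\|x\|)$, we have $\|x\|\le|u_0|_s+\frac12(1+\|x\|)+\|w\|$. Consequently $\|F(x)\|_{-s_F}\le2L(1+|u_0|_s+\|w\|)$. Now apply $P_N^\perp$ to $x-w=Su_0+KF(x)$, and use \eqref{eq:K} for the last term.
\end{proof}

\subsection{The stochastic convolution}

The stochastic convolution is the process
\begin{equation}\label{eq:Z}
Z=\sum_{k\ge1}\sqrt{q_k}\,\xi_ke_k,\qquad \xi_k(t)=\int_0^te^{-\lambda_k(t-r)}\,d\beta_k(r).
\end{equation}
We estimate it one mode at a time, using the usual integration by parts formula for $\xi_k$ (compare \cite[Chapter~5]{DPZ}).

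\begin{lemme}\label{lem:Z}
The series \eqref{eq:Z} converges almost surely in $\CC_{s,T}$, and for all $N\ge0$
\begin{equation}\label{eq:Ztail}
\E\|P_N^\perp Z\|^2\le C\lambda_{N+1}^{-(s_Q-s-\epsilon)}.
\end{equation}
\end{lemme}

\begin{proof}
Let $\alpha=1/2-\epsilon/4$, and let $M_k$ be the $\alpha$-H\"older seminorm of $\beta_k$ on $[0,T]$. Since $0<\alpha<1/2$, Kolmogorov's criterion \cite[Theorem~I.2.1]{RY} gives $\E M_k^2=\E M_1^2<\infty$. Extend $\beta_k$ by zero to negative times. Integration by parts yields
\[
\xi_k(t)=\int_0^\infty e^{-y}\bigl(\beta_k(t)-\beta_k(t-y/\lambda_k)\bigr)\,dy,
\]
so that $|\xi_k(t)|\le\Gamma(1+\alpha)\lambda_k^{-\alpha}M_k$ for $t\in[0,T]$. Therefore
\[
\E\sum_{k>N}q_k\lambda_k^s\sup_{t\le T}\xi_k(t)^2\le C\sum_{k>N}q_k\lambda_k^{s-1+\epsilon/2}\le C\lambda_{N+1}^{-(s_Q-s-\epsilon)}\sum_{k\ge1}q_k\lambda_k^{s_Q-\epsilon/2-1}.
\]
The last series converges by the definition of $s_Q$. Both assertions follow.
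\end{proof}

The mild solution of \eqref{eq:SPDE} is thus $u=\Theta(Z)$. By \eqref{eq:tail}, and \eqref{eq:Ztail} with $N=0$,
\begin{equation}\label{eq:delta}
\E\|P_N^\perp(u-Z)\|\le C\delta_N,\qquad\text{where}\quad
\delta_N=\frac{|u_0|_{s_0}}{\lambda_{N+1}^{(s_0-s)/2}}+\frac{1+|u_0|_s}{\lambda_{N+1}^{1-(s_F+s)/2}} .
\end{equation}

\section{Spectral Galerkin Discretization}\label{sect:Galerkin}

\subsection{Definition of the scheme}

The mild form of \eqref{eq:Galerkin} is
\begin{equation}\label{eq:uN}
u_N=P_N\bigl(Su_0+KF(u_N)+Z\bigr).
\end{equation}
By \eqref{eq:contr}, it has a unique solution in $\CC_{s,T}$, which depends continuously on $Z$.

\subsection{Strong convergence}

We record the strong estimate \cite[Theorem~4.3]{BHS} for comparison only; the proof of the weak estimate does not use it.

\begin{theo}\label{theo:strong}
For all $N\ge1$, we have $\E\|u-u_N\|_{\infty,s,T}\le C\bigl(\delta_N+\lambda_{N+1}^{-(s_Q-s-\epsilon)/2}\bigr)$.
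\end{theo}

\begin{proof}
We have $u-u_N=P_N^\perp u+P_NK(F(u)-F(u_N))$, so $\|u-u_N\|\le2\|P_N^\perp u\|$ by \eqref{eq:contr}. Conclude with \eqref{eq:Ztail} and \eqref{eq:delta}.
\end{proof}

\subsection{Weak convergence}

\begin{defi}
An \emph{admissible test function} is a bounded map $\Phi:\CC_{s,T}\to\R$ of class $\CC^2$ whose first two Fr\'echet derivatives are bounded. We denote by $M_\Phi$ a common bound for these derivatives, relative to $\|\cdot\|_{\infty,s,T}$.
\end{defi}

\begin{theo}\label{theo:weak}
Let Assumptions \ref{ass:A}, \ref{ass:F} and \ref{ass:Q} hold. Let $T>0$, let $s$ be admissible, and let $\epsilon\in(0,s_Q-s)$. There is a constant $C$ such that, for every $u_0\in\HH^{s_0}$ with $s_0\ge s$, every admissible test function $\Phi$ and every $N\ge1$,
\begin{equation}\label{eq:weak}
\bigl|\E\Phi(u)-\E\Phi(u_N)\bigr|\le CM_\Phi\Bigl(\frac{|u_0|_{s_0}}{\lambda_{N+1}^{(s_0-s)/2}}+\frac{1+|u_0|_s}{\lambda_{N+1}^{1-(s_F+s)/2}}+\frac1{\lambda_{N+1}^{s_Q-s-\epsilon}}\Bigr).
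\end{equation}
\end{theo}

The proof applies the following inequality, essentially \cite[Lemma~2.2]{GS}, once to $F$ and once to $\Phi$.

\begin{lemme}\label{lem:mid}
Let $g$ be a $\CC^2$ map between Banach spaces whose first two derivatives are bounded by $M$. Then, for all $x,\tilde x,y$,
\[
\Bigl|\frac{g(x)+g(\tilde x)}2-g(y)\Bigr|\le M\Bigl|\frac{x+\tilde x}2-y\Bigr|+\frac M8|x-\tilde x|^2 .
\]
\end{lemme}

\begin{proof}
Let $c=(x+\tilde x)/2$ and $h=(x-\tilde x)/2$. Taylor's formula gives $|g(c\pm h)-g(c)\mp Dg(c)h|\le M|h|^2/2$. Average over the two signs, and use $|g(c)-g(y)|\le M|c-y|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:weak}]
Set
\[
\tilde Z=P_NZ-P_N^\perp Z,\qquad \tilde u=\Theta(\tilde Z),\qquad m=\frac{u+\tilde u}2 .
\]
The process $\tilde Z$ is obtained from \eqref{eq:Z} by changing $\beta_k$ into $-\beta_k$ for $k>N$. Hence $(\tilde u,\tilde Z)$ has the same law as $(u,Z)$. Moreover, by \eqref{eq:Lip},
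\begin{equation}\label{eq:diff}
\|u-\tilde u\|\le4\|P_N^\perp Z\| .
\end{equation}

We next compare $m$ with $u_N$. Average the equations for $u$ and $\tilde u$, apply $P_N$, and subtract \eqref{eq:uN}. Since $P_N\tilde Z=P_NZ$, this gives
\[
m-u_N=P_N^\perp m+P_NKf,\qquad f=\frac{F(u)+F(\tilde u)}2-F(u_N).
\]
Lemma~\ref{lem:mid}, applied to $F$ at each time $t$ and multiplied by $e^{-\gamma t}$, shows that
\[
\|f\|_{-s_F}\le L\|m-u_N\|+\tfrac L8e^{\gamma T}\|u-\tilde u\|^2 .
\]
By Lemma~\ref{lem:K} and \eqref{eq:diff}, we get $\|Kf\|\le\frac12\|m-u_N\|+e^{\gamma T}\|P_N^\perp Z\|^2$, and so
\begin{equation}\label{eq:mean}
\|m-u_N\|\le2\|P_N^\perp m\|+2e^{\gamma T}\|P_N^\perp Z\|^2 .
\end{equation}

Now apply Lemma~\ref{lem:mid} to $\Phi$. With \eqref{eq:diff}, \eqref{eq:mean} and the equivalence of the norms, we obtain the almost sure bound
\begin{equation}\label{eq:pathwise}
\Bigl|\frac{\Phi(u)+\Phi(\tilde u)}2-\Phi(u_N)\Bigr|\le CM_\Phi\bigl(\|P_N^\perp m\|+\|P_N^\perp Z\|^2\bigr).
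\end{equation}

It remains to take expectations. The quantity inside the absolute value has expectation $\E\Phi(u)-\E\Phi(u_N)$. Since $P_N^\perp(Z+\tilde Z)=0$, we have
\[
2P_N^\perp m=P_N^\perp(u-Z)+P_N^\perp(\tilde u-\tilde Z).
\]
The two terms on the right have the same law, so $\E\|P_N^\perp m\|\le C\delta_N$ by \eqref{eq:delta}. Finally, $\E\|P_N^\perp Z\|^2$ is bounded by \eqref{eq:Ztail}. This proves \eqref{eq:weak}.
\end{proof}

\subsection{Comments on Theorems~\ref{theo:strong} and~\ref{theo:weak}}

The bound of \cite[Theorem~4.6]{BHS} has the same first and third terms as \eqref{eq:weak}. Its second term is $\lambda_{N+1}^{-1+(s_F+s+\epsilon)/2}$, and its constant is chosen after $u_0$ and $\Phi$ have been fixed. Since $\lambda_{N+1}\ge\lambda_1$, that bound follows from \eqref{eq:weak}. Our version removes $\epsilon$ from the second term and makes the dependence on $u_0$ explicit.

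We always have $\kappa\ge1-s\ge s_Q-s$. If in addition $s_0\ge2s_Q-s$, then $\delta_N=O(\lambda_{N+1}^{-(s_Q-s)})$. In this case the strong and weak orders, in powers of $\lambda_{N+1}^{-1}$, are $(s_Q-s-\epsilon)/2$ and $s_Q-s-\epsilon$ respectively.

The proof gives slightly more than a bound on the weak error. By \eqref{eq:pathwise}, the right-hand side of \eqref{eq:weak} also bounds the $L^1(\Omega)$ distance between $\Phi(u_N)$ and the antithetic mean $(\Phi(u)+\Phi(\tilde u))/2$. The commutation of $A$ and $Q$ enters through a single fact: the reflection $P_N-P_N^\perp$ preserves the law of $Z$.

\end{document}
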